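\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Optimal cloning of unknown states in a classical probit computer}
\vskip .8cm
\hrule
\vskip .6cm

\noindent{\bf\boldmath
A computer driven by reaction-diffusion (RD) processes can imitate several quantum gates, but linear dynamics does not allow it to clone an unknown probabilistic state$^{1}$. One may ask how close linear dynamics can come. For pure quantum states the answer is known exactly$^{2}$, while for classical states the worst case has been known only up to constant factors$^{3-5}$. Here we find the sharp constants. From $n$ copies of a $k$-level state, one more copy can be made with worst-case $\chi^2$ error $2(k-1)/(n(n+1))$, and no RD computer does better. For $m$ more copies the optimal fidelity is $\exp[-(1+o(1))(k-1)m^2/4n^2]$, whenever $m\ll n$, $k\ll n^2$ and the exponent stays bounded. Both optima are reached by a machine that only duplicates and stirs. The exponent is four times the one suggested by the Gaussian theory of cloning.}

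\vskip .6cm

In Kundu's RD computer$^{1}$ the state of a register of probits is a probability vector $p=(p_1,\dots,p_k)$ over its $k\ge2$ configurations, which we call symbols. An operation is an RD matrix, with nonnegative entries and unit column sums. Kundu observed that such matrices copy the basis states but not a general $p$. He obtained cloning by letting the matrix depend on $p$, a nonlinearity for which the machine needs access to the unknown probabilities. We keep the dynamics linear.

A {\it cloner} is any RD matrix from $n$ registers to $N=n+m$ registers, $m\ge1$. It may depend on $n,m,k$, but not on $p$. Its output $Q_p$ on the input $p^{\otimes n}$ is compared with $p^{\otimes N}$ through the fidelity or the $\chi^2$ error,
\[
F(P,Q)=\sum\sqrt{PQ},\qquad \chi^2(Q\|P)=\sum Q^2/P-1 ,
\]
or through the total variation distance $\frac12\sum|P-Q|$. We write
\[
F^*=\max_{\rm cloners}\ \min_p F(p^{\otimes N},Q_p),\qquad \theta=\frac{(k-1)m^2}{n^2}.
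\]

This problem has been studied under other names. Le Cam$^{6}$ and Mammen$^{7}$ measured the information in additional observations, and Mammen found the binomial and Gaussian families to be opposite extreme cases. Axelrod {\it et al.}$^{3,4}$ called the task sample amplification. They showed that resampling and shuffling gives $m$ of order $n/\sqrt k$ at constant error, and that this order is optimal. Feldman {\it et al.}$^{5}$ recently analysed the copying of one random sample and bounded its $\chi^2$ error by $2k/n^2$. For fixed dimension and fixed gain $N/n=1+\varepsilon$, Matsumoto$^{8}$ reduced smooth classical families to a Gaussian problem. In the same limit Fei and Wang$^{9}$ found the classical factor
\begin{equation}\label{gauss}
\left(\frac{2\sqrt{1+\varepsilon}}{2+\varepsilon}\right)^{(k-1)/2}
\end{equation}
in the optimal fidelity of mixed-state cloning, for distinct eigenvalues kept away from zero. These works do not give the optimal constant over the whole probability simplex.

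Our machine, the {\it duplicator}, copies $m$ distinct input registers once each onto empty registers and then permutes all $N$ registers at random. The first step resembles decoagulation and needs only C-NOT gates, while the second needs only random swaps. It is a variant of the resampling schemes$^{3,4}$, and for $m=1$ it is the scheme of ref.~5. We shall prove three statements.

\medskip\noindent
{\bf (I)} {\it For $m=1$ and all $n\ge1$, $k\ge2$,}
\begin{equation}\label{exact}
\min_{\rm cloners}\ \sup_p\chi^2(Q_p\|p^{\otimes(n+1)})=\frac{2(k-1)}{n(n+1)} .
\end{equation}
{\it The duplicator is optimal, and every optimal cloner has the same outputs $Q_p$.}

\medskip\noindent
{\bf (II)} {\it Along any sequence with $m/n\to0$, $k/n^2\to0$ and $\theta$ bounded,}
\begin{equation}\label{main}
-\ln F^*=(1+o(1))\,\frac{(k-1)m^2}{4n^2},
\end{equation}
{\it and the duplicator attains this value.}

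\medskip\noindent
{\bf (III)} {\it If in addition $\theta\to c^2$ with $c>0$, all limit points of the optimal worst-case total variation error lie between $2\Phi(c/\sqrt2)-1$ and $(1-e^{-c^2/2})^{1/2}$, where $\Phi$ is the standard normal distribution function.}

\medskip
Formula (\ref{main}) covers both a single probit, $k=2$, and the range $\sqrt k\ll n\ll k$, where the state cannot be learned from the input.

We use the following standard facts. The fidelity is concave, is multiplicative on products and does not decrease under a stochastic map. The Hellinger distance $H=\|\sqrt P-\sqrt Q\|_2$ satisfies $H^2=2(1-F)\le\chi^2$, and $H^2$ is subadditive on products. Changing one argument of $F$ by Hellinger distance $d$ changes $F$ by at most $d$. Total variation is at most $H$ and at most $\sqrt{1-F^2}$. In proving (II) and (III) we may pass freely to subsequences.

\medskip
We begin with (I). Let $D_{N,m}$ be the output of the duplicator. It consists of $N-2m$ single symbols and $m$ pairs of equal symbols, drawn independently from $p$ and placed in random order. Thus $D_{N,0}=p^{\otimes N}$. If a string $y$ contains the symbol $i$ exactly $Y_i$ times, the density of $D_{N,1}$ with respect to $p^{\otimes N}$ is
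\begin{equation}\label{R}
R(y)=\binom N2^{-1}\sum_{a<b}\frac{\mathbf 1[y_a=y_b]}{p_{y_a}}
=\sum_{i:\,p_i>0}\frac{Y_i(Y_i-1)}{N(N-1)p_i}.
\end{equation}
Under $p^{\otimes N}$ each term of the first sum has conditional mean $1$ given either of its two symbols, so the terms are uncorrelated. Each has variance $s-1$, where $s$ is the size of the support of $p$. Hence
\begin{equation}\label{var}
\chi^2(D_{N,1}\|p^{\otimes N})={\rm Var}\,R=\frac{2(s-1)}{N(N-1)},
\end{equation}
which is the upper bound in (\ref{exact}).

For the converse take a cloner with finite worst-case error. It never outputs a symbol absent from its input $x$, since otherwise the error would be infinite for $p$ uniform on the symbols of $x$. For $p$ of full support put $P=p^{\otimes N}$ and $D=D_{N,1}=RP$. Expanding the square gives
\begin{equation}\label{square}
\chi^2(Q_p\|P)=\chi^2(D\|P)+2(\E_{Q_p}R-\E_DR)+\sum(Q_p-D)^2/P .
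\end{equation}
Draw $p$ uniformly from the simplex, and let $M_i$ count the symbol $i$ in $x$. Given $x$, the output $y$ is independent of $p$, and $p$ has the Dirichlet law with parameters $M_i+1$. Thus $\E[1/p_i\,|\,x]=(n+k-1)/M_i$ when $M_i\ge1$, and
\[
\E[R\,|\,x,y]=\frac{n+k-1}{n(n+1)}\sum_{i:\,M_i\ge1}
\left[\frac{(Y_i-M_i)(Y_i-M_i-1)}{M_i}+2Y_i-M_i-1\right].
\]
Since $\sum Y_i=n+1$, the terms $2Y_i-M_i-1$ have a sum that depends on $x$ alone. The other terms are nonnegative, because $j(j-1)\ge0$ for every integer $j$, and they vanish for the duplicator.

The middle term of (\ref{square}) therefore has a nonnegative average over $p$, and (\ref{exact}) follows from (\ref{var}). Equality forces $Q_p=D$ for almost every $p$, and so for every $p$ by continuity. This proves (I).

\medskip
We next find the fidelity of the duplicator. The first step is to show that, if $N\to\infty$ and $k/N^2\to0$, then uniformly in $p$
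\begin{equation}\label{one}
H^2(D_{N,1},p^{\otimes N})\le(1+o(1))\frac{k-1}{2N^2}.
\end{equation}
Fix $\delta\in(0,1)$. Since $(\sqrt R-1)^2=(R-1)^2/(1+\sqrt R)^2$,
\[
H^2\le\frac{{\rm Var}\,R}{4(1-\delta)}+\Pr(R<1-\delta),
\]
so by (\ref{var}) it suffices to show that the last probability is $o(k/N^2)$.

Suppose first that $k<\sqrt N$. For an integer $y\ge0$ and $t>0$ we have $y(y-1)\ge2ty-t^2-2t$. Indeed this reads $(y-t)^2-y+2t\ge0$, which is clear if $y\le1$ or $y\le2t$, and otherwise follows from $y-t>1$. Taking $t=Np_i$ in (\ref{R}) gives $R\ge1-2k/N$. The probability is then zero for large $N$.

Suppose now that $k\ge\sqrt N$. Merging symbols commutes with the duplicator, so splitting a symbol into several cannot decrease $H$. By adding at most $N^{1/4}=o(k)$ symbols we may assume that all $p_i\le N^{-1/4}$. Write the last sum in (\ref{R}) as $\sum_iR_i$. The factorial moments of the binomial law give
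\[
v:=\sum_i\E R_i^2\le\sum_i\left[p_i^2+\frac{4p_i}{N}+\frac{2}{N(N-1)}\right]=O(N^{-1/4}+k/N^2).
\]
Multinomial counts are negatively associated$^{10}$. In particular, for nonnegative decreasing functions of distinct counts, the mean of the product is at most the product of the means. Hence $\E e^{-tR}\le\prod_i\E e^{-tR_i}\le e^{-t+t^2v/2}$ for $t>0$, and
\[
\Pr(R<1-\delta)\le e^{-\delta^2/2v}=O(v^8)=o(k/N^2).
\]
This establishes (\ref{one}).

The laws $D_{N,j+1}$ and $D_{N,j}$ arise from $D_{N-2j,1}$ and $D_{N-2j,0}$ by the same map, which appends $j$ independent pairs and shuffles. Summing (\ref{one}) by the triangle inequality for $H$, we get, whenever $m/N\to0$ and $k/N^2\to0$,
\begin{equation}\label{small}
1-F(p^{\otimes N},D_{N,m})\le(1+o(1))\frac{(k-1)m^2}{4N^2}.
\end{equation}
So the duplicator reaches the value (\ref{main}) when $\theta\to0$.

If $\theta\to c^2>0$, the hypotheses of (II) imply $k\to\infty$ and $m\to\infty$. Fix an integer $r>\max(1,c^2)$. Split symbols until all $p_i\le1/(2r)$, which adds at most $2r$ of them. Sort the symbols by probability and deal them cyclically into $r$ groups. Each group has at most $k/r+3$ symbols. The masses of the groups differ by at most $\max p_i$, so each is at least $1/(2r)$.

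Let $z$ be the string of the group labels of the $N$ outputs, and put $P=p^{\otimes N}$, $D=D_{N,m}$. Conditioning on $z$,
\[
F(P,D)=\sum_z\sqrt{P(z)D(z)}\,F(P_z,D_z)\ge\sum_zD(z)F(P_z,D_z)-o(1).
\]
Here we used that the laws of $z$ are those of the cloning problem with $r$ symbols, whose Hellinger distance tends to zero by (\ref{small}).

Under $D$, let group $a$ contain $N_a$ outputs, including $m_a$ planted pairs. Given $z$ and the $m_a$, the groups are independent, with laws $D_{N_a,m_a}$ for the normalised restrictions of $p$. By the law of large numbers, $N_a\ge n/(3r)$ and $m_a/N_a=(1+o(1))m/n$ with probability tending to one, uniformly in $p$. By (\ref{small}) each group then has fidelity at least $1-c^2/(4r)-o(1)$. Concavity and multiplicativity give
\[
\min_pF(P,D)\ge\left(1-\frac{c^2}{4r}\right)^r-o(1).
\]
Letting $r\to\infty$ yields $e^{-c^2/4}$. This proves attainability in (II), and also the upper bound in (III).

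\medskip
It remains to show that no cloner does better. As in refs.~4 and 6, we draw the state at random and construct a test which knows the state. The new ingredient is the test, which again exploits $j(j-1)\ge0$.

Take any sequence of cloners, with worst-case fidelities $F_0$. If $\theta\to c^2>0$, put $L=1$. If $\theta\to0$, put $L=\lfloor1/\theta\rfloor$ and $c=1$. In both cases $L\theta\to c^2$ and $L=O(n^2/k)$, and (II) will follow from
\begin{equation}\label{goal}
\limsup F_0^{\,L}\le e^{-c^2/4}.
\end{equation}

We run the cloner on $L$ independent blocks. Assume that $n/k\to\rho\in[0,\infty]$, and fix $\delta\in(0,1/4)$. Each block has $k'$ {\it light} symbols with independent random rates $\lambda_i$, and possibly one {\it heavy} symbol with a fixed rate $h$. Each $\lambda_i$ is zero with probability $\delta$, and is otherwise chosen as follows:
\begin{center}
\begin{tabular}{lllll}
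case & $k'$ & $h$ & nonzero $\lambda_i$ & $\Lambda$\\ \hline
A: $\rho=\infty$ & $k-1$ & $(1+\delta)n$ & exponential, mean $\Lambda$ & $1/\delta$\\
B: $0<\rho<\infty$ & $k$ & $0$ & exponential, mean $\Lambda$ & $\frac{1+\delta}{1-\delta}\,\rho$\\
C: $\rho=0$ & $k$ & $0$ & equal to $\Lambda$ & $\frac{1+\delta}{1-\delta}\,\frac nk$
\end{tabular}
\end{center}
Let $\nu$ be the total rate of a block, and let $p$ be its vector of rates divided by $\nu$ (arbitrary if $\nu=0$). Put $\bar\nu=h$ in case A and $\bar\nu=\E\nu$ in cases B and C, so that $\bar\nu=(1+\delta+o(1))n$. With $\varepsilon=m/\bar\nu$ and $K=Lk'$,
\[
K\to\infty,\qquad \varepsilon\sqrt K\to c_\delta:=c/(1+\delta).
\]

Give each symbol an independent Poisson number of particles, with mean equal to its rate. Given the rates and their number $T$, the particles of a block in random order have the law $p^{\otimes T}$. If $T\ge n$, apply the cloner to the first $n$ and keep the rest. If $T<n$, add $m$ particles of a fixed symbol.

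Let $M=(M_i)$ and $Y=(Y_i)$ be the counts of all $K$ light symbols before and after this operation. Given $M$, the vector $Y$ is independent of $\lambda$. In cases B and C we also have
\begin{equation}\label{total}
\sum_i(Y_i-M_i)=Lm=\varepsilon K\,\E\lambda_1 .
\end{equation}
Let $\bQ$ be the joint law of $(\lambda,Y)$. Let $\bP$ be that of $(\lambda,X)$, where $X=M+Z$ and the $Z_i\sim\Poi(\varepsilon\lambda_i)$ are drawn independently given $\lambda$. We claim that
\begin{equation}\label{red}
F(\bP,\bQ)\ge F_0^{\,L}-o(1).
\end{equation}

To see this, let $\bP'$ be the law obtained by adding $m$ fresh samples of $p$ to each block. In case A we have $\nu\ge(1+\delta)n$. In cases B and C we have $|\nu/\bar\nu-1|\le\delta/4$ except with probability $e^{-\Omega(k)}$, and $L=O(k)$. By the Poisson tail bound, all blocks have $T\ge n$ with probability $1-o(1)$. Conditioning on the rates and the totals gives $F(\bP',\bQ)\ge F_0^L-o(1)$, so it suffices to prove $H(\bP,\bP')\to0$.

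Fix the rates of one block, with $\nu\ge1$. Let $a$ be the sum of its light rates and $\alpha=a/\nu$. If $a=0$ there is nothing to compare. Otherwise the light counts given their total have the same multinomial law under $\bP$ and $\bP'$. We therefore compare only the totals, $\Poi(a+\varepsilon a)$ and $\Poi(a)+{\rm Bin}(m,\alpha)$. Direct summation gives
\[
\chi^2\big(\Poi(a)+{\rm Bin}(1,\alpha)\,\big\|\,\Poi(a+\alpha)\big)=e^u(1-u+u^2)-1\le eu^2,
\]
where $u=\alpha^2/(a+\alpha)\le\alpha/\nu\le1$. Replace the $m$ Bernoulli summands by Poisson ones, one at a time, and then use $H(\Poi(x),\Poi(x'))\le|\sqrt x-\sqrt{x'}|$. The distance for one block is at most
\[
\frac{2m\alpha}{\nu}+\frac{\sqrt a}{2}\left|\frac m\nu-\varepsilon\right| .
\]
In case A this is at most $\varepsilon(2a+a^{3/2})/h$, with mean square $O(\varepsilon^2k^3/n^2)=o(k\varepsilon^2)$. In cases B and C, outside the exceptional event, it is $O(\varepsilon+\varepsilon|\nu-\bar\nu|/\sqrt{\bar\nu})$. As ${\rm Var}\,\nu\le2\Lambda\bar\nu$ and $k\to\infty$, its mean square is $O(\varepsilon^2)=o(k\varepsilon^2)$. Summing over the blocks, with $Lk\varepsilon^2=O(1)$, proves (\ref{red}).

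For $L=1$ the same comparison shows that the total variation between $\bP$ and $\bQ$ exceeds the worst-case total variation error of the cloner by at most $o(1)$.

\medskip
We now construct a statistic $S$, depending on the rates and the counts, such that for all real $t$
\begin{equation}\label{shift}
\bP(S\le t)\to\Phi(t),\qquad\limsup\bQ(S\le t)\le\Phi(t-\sigma),
\end{equation}
where $\sigma$ depends on $\delta$ and tends to $\sqrt2\,c$ as $\delta\to0$. Below, $o_P$ and $O_P$ denote orders in probability.

Consider cases A and B, in which $\beta=1/\Lambda$ is fixed. For $\lambda>0$ define
\[
g(\lambda,y)=\frac{y(y-1)}{\lambda}-2y+\lambda ,
\]
and set $g(0,0)=0$ and $g(0,y)=+\infty$ for $y\ge1$. Put
\[
G(y)=\sum_ig(\lambda_i,y_i),\qquad W(y)=\sum_i(y_i-\lambda_i),\qquad b=2\beta-\kappa,\qquad\kappa=K^{-1/4}.
\]
The key fact is that no operation which is ignorant of the rates can appreciably lower $G-bW$:
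\begin{equation}\label{key}
G(Y)-bW(Y)\ge G(M)-bW(M)-o_P(\sqrt K).
\end{equation}

To prove it, write the change in $G-bW$ as $\sum_i\Delta_i$. For $\lambda_i>0$,
\[
\Delta_i=(Y_i-M_i)\left[\frac{Y_i+M_i-1}{\lambda_i}-2-b\right].
\]
Let $\ell=(\ln K)^2$. Both $\lambda_i$ and $M_i$ have exponential tails, so with probability $1-o(1)$ all of them are at most $\ell$. On this event, for large $K$, we have $\Delta_i\ge0$ whenever $Y_i>\ell^2$. It therefore suffices to consider the set $I$ of indices with $Y_i\ne M_i$, $M_i\le\ell$ and $Y_i\le\ell^2$.

Condition on $(M,Y)$ only. The $\lambda_i$ remain independent. If $M_i\ge1$, then $\lambda_i$ has the gamma law with shape $M_i+1$ and rate $1+\beta$, so $\E\lambda_i^{-1}=(1+\beta)/M_i$. With $j=Y_i-M_i\neq0$, we get for $i\in I$
\[
\E\Delta_i=(1+\beta)\frac{j(j-1)}{M_i}+\kappa j\ge\kappa .
\]
This is immediate for $j\ge1$, and for $j\le-1$ it follows from $2/M_i\ge2/\ell\ge2\kappa$.

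To control the variances, we define $\Delta_i'\le\Delta_i$ for $i\in I$ as follows.
\begin{itemize}
\item If $M_i\ge2$, take $\Delta_i'=\Delta_i$. Here $\E\lambda_i^{-2}\le(1+\beta)^2$.
\item If $M_i=1$, the coefficient of $\lambda_i^{-1}$ is $Y_i(Y_i-1)\ge0$. Replace $\lambda_i^{-1}$ by $\min(\lambda_i^{-1},K)$, whose second moment is $O(\ln K)$. The mean of $\Delta_i$ falls by at most $(1+\beta)^2\ell^4/K$.
\item If $M_i=0$, then $\lambda_i=0$ with probability at least $\delta$, and in that event $\Delta_i=+\infty$. Take $\Delta_i'=\ell^3$ in that event and $\Delta_i'=-(2+b)Y_i$ otherwise. The mean is at least $\delta\ell^3-(2+b)\ell^2$.
\end{itemize}
For large $K$ the $\Delta_i'$ are independent, with means at least $\kappa/2$ and variances at most $\ell^9$. Chebyshev's inequality gives
\[
\Pr\Big(\sum_{i\in I}\Delta_i'<-K^{1/3}\Big)\le\frac{|I|\,\ell^9}{(K^{1/3}+|I|\kappa/2)^2}\le\frac{\ell^9}{2\kappa K^{1/3}}\to0 ,
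\]
uniformly in $(M,Y)$. This proves (\ref{key}).

Given $\lambda_i>0$, the variable $g(\lambda_i,M_i)$ has mean $0$ and variance $2$, and is uncorrelated with $M_i-\lambda_i$. Also $\E\lambda_1=(1-\delta)/\beta$. By the central limit theorem, $G(M)/\sqrt K$ and $(G(M)-bW(M))/\sqrt K$ have centred normal limits, with variances $2(1-\delta)$ and $(1-\delta)(2+4\beta)$ respectively.

For the target $X=M+Z$ and $\lambda_i>0$,
\[
g(\lambda_i,X_i)-g(\lambda_i,M_i)=\frac{2Z_i(M_i-\lambda_i)+Z_i(Z_i-1)}{\lambda_i}
\]
has conditional mean $\varepsilon^2\lambda_i$ and conditional second moment $O(\varepsilon(1+\lambda_i^2))$. Hence
\[
G(X)=G(M)+o_P(\sqrt K),\qquad W(X)=W(M)+\varepsilon K\,\E\lambda_1+o_P(\sqrt K).
\]
Set $\mu=b\varepsilon K\,\E\lambda_1=(2(1-\delta)c_\delta+o(1))\sqrt K$. In case A, where $\beta=\delta$, (\ref{key}) gives (\ref{shift}) with
\[
S=\frac{G-bW+\mu}{\sqrt{(1-\delta)(2+4\delta)K}},\qquad\sigma=c_\delta\sqrt{\frac{2(1-\delta)}{1+2\delta}} .
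\]
In case B, (\ref{total}) and (\ref{key}) give $G(Y)\ge G(M)+\mu-o_P(\sqrt K)$, and (\ref{shift}) holds with
\[
S=\frac{G}{\sqrt{2(1-\delta)K}},\qquad\sigma=c_\delta\sqrt{2(1-\delta)} .
\]

In case C, where $\Lambda\to0$, it is enough to count repetitions, in the spirit of the birthday argument of ref.~3. Let $J(y)=\sum_i\max(y_i-1,0)$, with $J=+\infty$ if some symbol of rate zero is occupied. Let $q$ be the number of indices with $M_i=0$ and $Y_i\ge1$. Given $(M,Y)$, each of these has rate zero independently with probability at least $\delta$. So the probability that $q>q_0$ and $J(Y)<\infty$ is at most $(1-\delta)^{q_0}$. By (\ref{total}) we have $J(Y)\ge J(M)+Lm-q$, and therefore
\[
J(Y)\ge J(M)+Lm-O_P(1).
\]

The first three moments of $\max(M_i-1,0)$ are all asymptotic to $(1-\delta)\Lambda^2/2$. Put $V=(1-\delta)K\Lambda^2/2$. Then (\ref{total}) gives
\[
Lm/\sqrt V\to\sigma:=c_\delta\sqrt{2(1-\delta)} .
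\]
Either $L$ or $m$ tends to infinity, so $V\to\infty$ and Lyapunov's central limit theorem applies to $J(M)$. Finally, $J(X)-J(M)$ is nonnegative and has mean $O(\varepsilon K\Lambda^2)=o(\sqrt V)$. Thus $S=(J-\E J(M))/\sqrt V$ satisfies (\ref{shift}).

In all three cases we finish in the same way. Let $S_A$ be $S$ truncated to $[-A,A]$. By the Cauchy--Schwarz inequality,
\[
F(\bP,\bQ)^2\le\E_{\bP}e^{\sigma S_A/2}\;\E_{\bQ}e^{-\sigma S_A/2}.
\]
Using (\ref{shift}) and then letting $A\to\infty$, we obtain
\[
\limsup F(\bP,\bQ)^2\le e^{\sigma^2/8}\,e^{-3\sigma^2/8}=e^{-\sigma^2/4}.
\]
With (\ref{red}) and $\delta\to0$ this gives (\ref{goal}), and (II) is proved. The event $S>\sigma/2$ shows that the total variation between $\bP$ and $\bQ$ is at least $2\Phi(\sigma/2)-1-o(1)$. Taking $L=1$ and $\delta\to0$ completes (III).

\medskip
These results fix the number of copies that a linear RD computer can add. Let $k\to\infty$ and $n/\sqrt k\to\infty$. Outputs can always be discarded, so $F^*$ decreases with $m$. By (II), the largest $m$ compatible with a fixed fidelity $f\in(0,1)$ is
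\[
m=\left(2\sqrt{\ln(1/f)}+o(1)\right)\frac{n}{\sqrt k}.
\]
At the total variation error $1/3$ used in ref.~3, (III) places the largest $m$ between $0.48\,n/\sqrt k$ and $0.61\,n/\sqrt k$. For comparison, Werner's optimal cloner of pure quantum states$^{2}$ has $-\ln F\sim(k-1)m/2n$ when $k,m\ll n$. The quantum loss is of first order in $m/n$, and the classical loss of second order.

The Gaussian value (\ref{gauss}) does not extend to the whole simplex. Fix $k$, take $m=\lfloor\varepsilon n\rfloor$, and let first $n\to\infty$ and then $\varepsilon\to0$. A diagonal argument applied to (II) shows that the upper and lower limits of $-\ln F^*$ are both asymptotic to $(k-1)\varepsilon^2/4$. Formula (\ref{gauss}) would give $(k-1)\varepsilon^2/16$. The states responsible for this are those of case A, whose rare symbols occur only a bounded number of times on average.

Some questions remain open. We have not found $F^*$ at an arbitrary fixed gain, its rate of decay for unbounded $\theta$, or its value when $n$ is of order $\sqrt k$, although (I) holds in this last range too. The two bounds in (III) do not coincide; their ratio tends to $\sqrt{\pi/2}$ as $c\to0$.

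Thus the no-cloning property of a probit computer has a sharp quantitative form, as its quantum counterpart does. Without any nonlinearity, duplication followed by stirring clones an unknown state with the errors (\ref{exact}) and (\ref{main}), and no other linear process improves on them.

\vskip .5cm
\hrule
\vskip .3cm

{\small
\noindent 1. Kundu, A., Possibilities of a classical alternative to a quantum computer. arXiv:cond-mat/0312129 (2003)

\noindent 2. Werner, R. F., Optimal cloning of pure states. {\it Phys. Rev. A}, {\bf 58}, 1827--1832 (1998)

\noindent 3. Axelrod, B., Garg, S., Sharan, V., and Valiant, G., Sample amplification: increasing dataset size even when learning is impossible. arXiv:1904.12053 (2019)

\noindent 4. Axelrod, B., Garg, S., Han, Y., Sharan, V., and Valiant, G., On the statistical complexity of sample amplification. arXiv:2201.04315 (2022)

\noindent 5. Feldman, V., Kale, S., Majid, M., and Talwar, K., Data-dependent probability estimation via sample amplification. arXiv:2611.28399 (2026)

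\noindent 6. Le Cam, L., On the information contained in additional observations. {\it Ann. Statist.}, {\bf 2}, 630--649 (1974)

\noindent 7. Mammen, E., The statistical information contained in additional observations. {\it Ann. Statist.}, {\bf 14}, 665--678 (1986)

\noindent 8. Matsumoto, K., An asymptotic theory of cloning of classical state families. arXiv:1107.1090 (2011)

\noindent 9. Fei, J., and Wang, J., Asymptotically optimal mixed-state cloning. arXiv:2609.35986 (2026)

\noindent 10. Joag-Dev, K., and Proschan, F., Negative association of random variables with applications. {\it Ann. Statist.}, {\bf 11}, 286--295 (1983)
}

\end{document}
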